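# Crossing probabilities of critical percolation for arbitrary families of boundary arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langlands, Pouliot, and Saint-Aubin introduced a general class of crossing events for critical percolation in a simply connected domain. Finitely many pairs of boundary arcs must be joined by open paths, and finitely many other pairs must not be. For site percolation on the triangular lattice, these events have conformally invariant limiting probabilities. Their values have been known only in special cases, chiefly Cardy's formula, Watts' formula, and the multiple-SLE$_6$ connectivity weights.

In this article, we compute all of them. Each is a finite sum of explicit Coulomb gas integrals with algebraic integrands. We encode a crossing event by finitely many interfaces that end on the boundary, and we prove that the joint density of their endpoints is a connectivity weight whose points have been collapsed in triples. We then find integration contours for these weights that survive the collapse.

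## I. Introduction

This article gives an exact formula for every probability built from finitely many boundary-to-boundary crossings of critical percolation. We first state the problem and the known facts that we use, and then we describe the method and its sources.

We color the hexagons of a honeycomb lattice of mesh $\delta$ black or white, independently and with equal probability. Given a Jordan domain and finitely many boundary arcs $I_a,J_a,I'_b,J'_b$, Langlands, Pouliot, and Saint-Aubin [1] considered the event

$$E=\{\text{a black path joins }I_a\text{ to }J_a\text{ for every }a,\text{ and no black path joins }I'_b\text{ to }J'_b\text{ for any }b\}.\tag{1}$$

The arcs may overlap or interlace in any way. They conjectured that $\pi(E):=\lim_{\delta\to0}\mathbb P(E)$ exists and is conformally invariant, and this is now a theorem. The problem that we solve is to compute $\pi(E)$.

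For a single crossing, the answer is Cardy's formula $\pi_h$ [2], proved by Smirnov [3]. For simultaneous horizontal and vertical crossings of a rectangle with cross-ratio $\lambda$, it is Watts' formula [4],

$$\pi_{hv}=\pi_h-\frac{\sqrt3}{2\pi}\,\lambda\;{}_3F_2\Big(1,1,\tfrac43;\tfrac53,2\,\Big|\,\lambda\Big),\tag{2}$$

proved by Dubédat [5] and by Schramm [6]. A third family of answers comes from the connectivity weights, or pure partition functions, of multiple SLE$_6$ [7–13]. These describe a polygon whose alternate sides are wired, so they record only which of those sides are linked through chains of clusters and other wired sides.

Further exact results include the mean number of crossing clusters [14], a conformal field theory (CFT) prediction for one cluster to touch three alternate sides of a hexagon [15], boundary four-point connectivities [16], and crossings of an annulus [17]. We know of no earlier formula for the general event (1), or even for the event that one cluster touches all five sides of a pentagon.

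Throughout, we write

$$B:=\Gamma(1/3)^2/\Gamma(2/3),\qquad \zeta:=e^{\pi i/6}.$$

We use the following known facts.

1. *Cardy's formula* [3, 18, 19]. Suppose that lattice domains with four marked boundary points converge in the Carathéodory sense. Map the limit onto an equilateral triangle of unit side, sending the marked points to the vertices $v_1,v_2,v_3$ and to $v\in[v_3,v_1]$. Then the probability of a black crossing from $[v_2,v_3]$ to $[v,v_1]$ tends to $|v-v_1|$.

2. *Conformal invariance* [3, 18, 20]. In Jordan domains, $\pi(E)$ exists and is conformally invariant.

3. *Connectivity weights* [7, 8, 11]. Mark $2N$ boundary points, and color the exterior of the arcs between them alternately. The edges with different colors on their two sides form loops and $N$ *lines*, which pair the marked points. We call this pairing $\alpha$ the *connectivity* and its pairs *links*. In half-plane coordinates $x_1<\dots<x_{2N}$, the probability of $\alpha$ tends to the $\kappa=6$ connectivity weight $\Pi_\alpha(\boldsymbol x)$. This function is smooth and Möbius invariant, and it solves
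$$\mathcal D_j\Pi_\alpha=0,\qquad \mathcal D_j:=\frac32\partial_j^2+\sum_{l\ne j}\frac{\partial_l}{x_l-x_j},\qquad 1\le j\le 2N.\tag{3}$$
As $\boldsymbol x$ approaches a point whose only coincidence is $x_a=x_{a+1}$, it obeys the duality condition
$$\Pi_\alpha\to\Pi_{\alpha\setminus\{a,a+1\}}\ \text{ if }\{a,a+1\}\in\alpha,\qquad \Pi_\alpha\to0\ \text{ otherwise}.\tag{4}$$

4. *The hexagon rainbow weight* [9, section II C]. The connectivity $\{1,6\},\{2,5\},\{3,4\}$ has weight
$$\Pi_{\rm rb}=\frac1{B^2}\prod_{\substack{a<b\\ a,b\ne5}}(x_b-x_a)^{1/3}\int_{x_4}^{x_5}\!\!\int_{x_5}^{x_6}(v-u)^{4/3}\prod_{a\neq5}|(u-x_a)(v-x_a)|^{-2/3}\,dv\,du.\tag{5}$$

5. *Arm estimates* [21]. Consider a half-annulus with radii $\delta\le s<R$, centered on a straight boundary. It is crossed by one, two, or three paths of alternating colors with probability at most $C(s/R)^c$, $Cs/R$, and $C(s/R)^2$ respectively, where $c>0$.

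Appendix B shows that items 2 and 3 remain valid under Carathéodory convergence.

Our method comes from Flores, Simmons, and Kleban [9]. They find a connectivity weight by choosing contours that stay away from the intervals whose endpoints it does not link, and they confirm the choice by collapsing neighboring points. Such contours also allow three neighboring points to collapse inside the integrand. We show that a collapsed triple marks the endpoint of an interface on a *free* boundary, and that finitely many such interfaces decide any event (1).

Several other ingredients have precedents. Simmons, Kleban, and Ziff [22] obtained (2) in CFT by integrating correlation functions of a weight-one boundary operator, and the proofs in [5, 6] also locate extreme contact points. Our contours are of the quantum-group type used in [10, 23, 24], and Peltola [25] constructed collapsed weights for irrational $\kappa$. The triangular inversion below resembles those in [26]. Comparisons between microscopic and mesoscopic arm events are usually made by coupling [20, 27]. Here an exact identity for (5) takes the place of the coupling and supplies the constant.

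Section II A states the formula, sections II B–II E prove it, and section II F gives examples. Section III summarizes the results, and two appendices contain technical estimates.

## II. Analysis

By item 2 and appendix B, we may work in the upper half-plane, tiled by horizontal rows of hexagons of width $\delta$. We fix $n\ge3$ and $-\infty=y_0<y_1<\dots<y_{n-1}<y_n=+\infty$, and we call $A_i:=(y_{i-1},y_i)$ the *sides*. For a given event (1), we choose the $y_i$ so that every arc is a union of sides. On the lattice, each finite $y_i$ is moved to the lowest vertex of a nearby hexagon of the bottom row.

Each hexagon of the bottom row has two boundary edges. We call a boundary vertex shared by two such hexagons a *junction*. The interior edges that separate black from white form loops and disjoint paths between junctions. We call these paths *chords*.

The chords cut the half-plane into *faces*, which are almost surely bounded. The hexagons along the boundary of a face have one color and are connected. Hence faces correspond one-to-one with the black and white clusters that touch the boundary.

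### A. States and the crossing formula

We first consider only those chords that join two different sides. With probability tending to one, half-circuits of both colors surround each vertex, so any two cyclically adjacent sides are joined by a chord. We assume this from now on.

We represent the sides by the nodes of a convex $n$-gon. The pairs of non-adjacent sides joined by a chord form noncrossing *diagonals*, which dissect the $n$-gon into *cells*. The chords under consideration cut the half-plane into one piece for each cell, quadrilaterals between consecutive chords that join the same two sides, and corners at the vertices.

Each piece meets each side in at most one interval. The remaining chords therefore only trim it, and it contains exactly one face bounded by all of its chords. That face touches every side that the piece meets, and any other face in the piece touches only one side.

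Thus the cells correspond to the clusters that touch at least three sides, and we color them accordingly. For non-adjacent sides,

$$\text{a black path joins }A_i\text{ to }A_j\iff\{i,j\}\text{ is a diagonal, or }i\text{ and }j\text{ are nodes of one black cell}.\tag{6}$$

The number $\nu$ of chords along a diagonal is even exactly when its two cells have the same color. A *state* $\sigma$ consists of a dissection, a coloring of its cells, and a label of the correct parity on each diagonal. The label $\ell\in\{1,2,\dots\}$ means $\nu=\ell$. The label $\ell^+$, with $\ell\in\{2,3\}$, means $\nu\in\{\ell+2,\ell+4,\dots\}$.

The five labels $1,2,3,2^+,3^+$ partition the positive integers. By (6), every event (1) is therefore a finite disjoint union of states, up to an event of vanishing probability.

To a state we attach a diagram and a connectivity.

(a) Choose outer edges of the $n$-gon so that every node lies on a diagonal or on a chosen edge. Any such choice will do.

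(b) Draw noncrossing arcs in the half-plane: one from $A_i$ to $A_j$ for each chosen edge $\{i,j\}$, and $\ell$ nested arcs for each diagonal with label $\ell$ or $\ell^+$. Let $m$ be the number of arcs. Number their endpoints $1,\dots,2m$ from left to right, and let $A_{i_j}$ be the side that contains the $j$th endpoint.

(c) For each label $\ell^+$, call the region between the two innermost arcs of that diagonal *split*. Call all other regions *joined*. The coloring of the cells extends to a coloring of the regions that alternates across every arc.

(d) Replace the $j$th endpoint by the *triple* $3j-2,3j-1,3j$, and define a connectivity $\alpha(\sigma)$ of these $6m$ points as follows.

- An arc with endpoints $j<l$ gives the *middle link* $\{3j-1,3l-1\}$.
- A split region between the arcs $(j,l)$ and $(j+1,l-1)$ gives the links $\{3j,3l-2\}$ and $\{3j+1,3l-3\}$.
- Each boundary interval $(j,j+1)$ of a joined region gives the link $\{3j,3j+1\}$, with indices read cyclically.

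We call a connectivity of $6m$ points *admissible* if no link lies within a triple. Clearly $\alpha(\sigma)$ is admissible.

Next, we define the integrals. A *hairpin* is a contour that descends vertically from $+i\infty$, runs to the right below the real axis, and ascends vertically again. For $p_1<\dots<p_{2m}$, we take hairpins $C_j$ in disjoint vertical strips, with $C_j$ enclosing $p_j$. For $\boldsymbol k\in\{0,1,2,3\}^{2m}$ with sum $3m$, we set

$$\mathcal J_{\boldsymbol k}(\boldsymbol p):=\prod_{j<l}(p_l-p_j)^3\int\prod_{a=1}^{3m}\prod_{j=1}^{2m}(u_a-p_j)^{-2}\prod_{a<b}(u_b-u_a)^{4/3}\,du_1\cdots du_{3m}.\tag{7}$$

The first $k_1$ variables lie on $C_1$, the next $k_2$ on $C_2$, and so on. Variables on the same hairpin are ordered along it, and all powers are principal. Section II C shows that (7) converges absolutely.

Let $M_{\boldsymbol k,\alpha}$ be the coefficient of $\prod_jz_j^{k_j}$ in

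$$\prod_{\{a<b\}\in\alpha}\big(\zeta Z_a+\zeta^{-1}Z_b\big),\qquad (Z_{3j-2},Z_{3j-1},Z_{3j}):=(\zeta^4z_j,\ z_j,\ \zeta^{-4}z_j).\tag{8}$$

For admissible $\beta$, let $k_j(\beta)$ count the left endpoints of links in the $j$th triple. Within a triple, right endpoints precede left endpoints, so $\boldsymbol k(\beta)$ determines $\beta$.

In (8), choosing $Z_b$ instead of $Z_a$ strictly increases $\sum_jjk_j$. Hence the square matrix $M_{\beta,\alpha}:=M_{\boldsymbol k(\beta),\alpha}$, indexed by admissible connectivities, is triangular with roots of unity on its diagonal. Its inverse has entries in $\mathbb Z[\zeta]$, and we define

$$\rho_\alpha(\boldsymbol p):=\big(-16\sqrt3\,\pi^2B\big)^{-m}\sum_\beta(M^{-1})_{\alpha,\beta}\,\mathcal J_{\boldsymbol k(\beta)}(\boldsymbol p).\tag{9}$$

**Theorem.** *The functions $\rho_\alpha$ are nonnegative, and for every state $\sigma$,*

$$\lim_{\delta\to0}\mathbb P(\sigma)=\int_{\substack{p_1<\dots<p_{2m}\\ p_j\in A_{i_j}}}\rho_{\alpha(\sigma)}(\boldsymbol p)\,dp_1\cdots dp_{2m}.\tag{10}$$

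*For every event (1), $\pi(E)$ is the sum of (10) over the finitely many states with labels in $\{1,2,3,2^+,3^+\}$ that imply $E$ by rule (6).*

### B. From states to connectivities

If $\sigma$ occurs, we mark $m$ chords.

- For a chosen outer edge, we mark the chord that joins its two sides and bounds the face of its cell.
- For a label $\ell$, we mark all $\ell$ chords of the diagonal.
- For a label $\ell^+$, we mark the $\ell-1$ outermost chords and the innermost one.

The marked chords have the following property.

$(\ast)$ They join the sides as in the diagram, and the faces along them have the colors of their regions. The marked chords of a joined region bound one common face, and the two chords of a split region bound different faces.

Conversely, suppose that some $m$ chords satisfy $(\ast)$. By (a), the common face in the region of a cell touches all of the sides of that cell. So no further diagonal crosses the cell, and the given chords are the ones that bound its face. No chord crosses a joined quadrilateral. The two faces of a split region are different but have the same color, so a positive even number of chords crosses it. Thus $\sigma$ occurs, and the given chords are the marked ones.

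Now we express $(\ast)$ through a connectivity. Let $p$ be a junction between the hexagons $h$ on its left and $h'$ on its right. The *microscopic triple* at $p$ consists of the midpoints of the two boundary edges of $h$ and the midpoint of the first boundary edge of $h'$.

Given well-separated junctions $p_1<\dots<p_{2m}$, we mark their microscopic triples and color the exterior alternately. We do this so that each long arc, between consecutive triples, has the color opposite to that of its region. We claim that

$$\text{chords with endpoints }p_1,\dots,p_{2m}\text{ satisfy }(\ast)\iff\text{the connectivity is }\alpha(\sigma).\tag{11}$$

Suppose that $(\ast)$ holds. The line from the middle point of a triple runs half an edge to the junction and then follows the marked chord. This gives the middle links.

A face along a marked chord has the color opposite to the long arcs that it touches. So the line from an outer point of a triple traces the boundary of this face until it next reaches a marked chord. In a joined region, this happens at the neighboring triple. In a split region, it happens at the other end of the same chord. These are the links in (d).

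Conversely, suppose that the connectivity is $\alpha(\sigma)$. At each $p_j$, the hexagon $h$ has the color of the region on the left, for otherwise the first two points of the triple are linked. Then $h'$ has the other color, for otherwise the last two points are linked. So the middle line follows a chord from $p_j$ to some junction $q$.

The exterior arc at $q$ has the color of one of the two hexagons at $q$, so no line separates it from one bank of the middle line. But in $\alpha(\sigma)$, the two regions adjacent to a middle link contain only arcs inside triples. Hence $q$ is one of the $p_l$, and the chord is the prescribed one. Tracing faces as before shows that each region is joined or split as prescribed. This proves (11).

### C. Contours for the connectivity weights

We now seek a formula for the admissible weights in which no contour touches a triple. We build it from auxiliary integrals whose collapse limits are easy to read off.

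Let $S\subset\{1,\dots,2N\}$ have $N$ elements, and put $u_a=x_a+it_a$ for $a\in S$. To a pair of points we assign the exponent $e=1/3$ if both are $x$'s, $e=4/3$ if both are $u$'s, and $e=-2/3$ otherwise. We set

$$U_S(\boldsymbol x):=B^{-N}\int_{(0,\infty)^S}\ \prod_{\operatorname{Re}\xi<\operatorname{Re}\xi'}(\xi'-\xi)^{e(\xi,\xi')}\prod_{a\in S}t_a^{-2/3}\,dt_a,\tag{12}$$

where $\xi,\xi'$ run over all $3N$ points. This function is invariant under translations and dilations. Appendix A shows that it is bounded and that, in the limit of (4),

$$U_S\to\begin{cases}\zeta\,U_{S\setminus\{a\}},&a\in S,\ a+1\notin S,\\ \zeta^{-1}U_{S\setminus\{a+1\}},&a\notin S,\ a+1\in S,\\ 0,&\text{otherwise}.\end{cases}\tag{13}$$

On the right side, the points $x_a$ and $x_{a+1}$ are deleted.

**Rays and hairpins.** We also use the same integrand with the $N$ variables $u_a$ on hairpins. If the hairpin of $u$ encloses $x$, we write their factor as $(i(u-x))^{-2/3}$, whose cut is the vertical ray above $x$. Variables on one hairpin are ordered as in (7).

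Among the variables, the $l$th smallest in modulus carries a total power of at most $-4N/3+4(l-1)/3\le-4/3$. So the integrand and its $x$-derivatives are $O\big(\prod_a(1+|u_a|)^{-4/3}\big)$. This gives absolute convergence, including that of (7), and it lets us deform the contours at infinity. Collisions $u_a=u_{a+1}$ contribute no boundary terms, because the integrand vanishes there.

Suppose that some ordered variables lie on a hairpin around a single point $x$, and flatten the hairpin onto the ray. We assign the phase of each pair to its higher member. Summing over the two banks, the $l$th lowest variable contributes the factor

$$i\big(\omega^{l-2}-\omega^{2-l}\big),\qquad\omega:=\zeta^4.\tag{14}$$

This equals $\sqrt3$ for $l=1$ and zero for $l=2$. Thus one variable on the hairpin gives $\sqrt3$ times the ray integral, and two or more give zero.

In particular, we may replace the rays of (12) by hairpins that stay fixed as $\boldsymbol x$ varies locally. The integrand $\Phi$ satisfies the standard identity $\mathcal D_j\Phi=-\sum_a\partial_{u_a}[\Phi/(u_a-x_j)]$ [7]. Hence $U_S$ solves (3).

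**Verification by duality.** Comparing (13) with (4) suggests that

$$U_S=\sum_\alpha c_{S,\alpha}\Pi_\alpha,\tag{15}$$

where $c_{S,\alpha}$ is the coefficient of $\prod_{a\in S}Z_a$ in the product (8), with the $Z_a$ treated as independent variables.

We prove (15) by induction on $N$. For $N=1$, both sides are constant, and (13) gives the claim. For $N\ge2$, let $F$ be the real or imaginary part of the difference of the two sides. It is bounded and invariant under translations and dilations, so it is a function on the open spherical simplex

$$\Sigma=\Big\{x_1<\dots<x_{2N},\ \sum_a x_a=0,\ |\boldsymbol x|=1\Big\}.$$

By (4), (13), and the induction hypothesis, $F$ tends to zero on every open facet of $\Sigma$. Summing (3) over $j$ gives $\operatorname{div}(\mu\nabla F)=0$ on $\Sigma$, where $\mu=\prod_{a<b}(x_b-x_a)^{2/3}$ is bounded.

Take logarithmic cutoffs $\chi$ that vanish near the faces of codimension at least two, with $\chi\to1$ pointwise and $\int|\nabla\chi|^2\to0$. For $\theta>0$, put $G=(F-\theta)_+$. Then $\chi^2G$ has compact support in $\Sigma$, and using it as a test function gives

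$$\int\mu\chi^2|\nabla G|^2\le4\int\mu G^2|\nabla\chi|^2\longrightarrow0.$$

So $G$ is constant, and therefore zero. Applying this to $\pm F$ and to every $\theta>0$ proves (15).

**Triples.** Now let $N=3m$. Let $I_{\boldsymbol k}(\boldsymbol x)$ be the integral of $\Phi$ with $k_j$ ordered variables on a hairpin around the whole $j$th triple. We pull each such hairpin up to $+i\infty$ between the three points and apply (14).

For a variable $u$ near one ray and another point $x$ of the same triple, the factor $(i(u-x))^{-2/3}$ differs from that in (12) by a phase. The phase is $\zeta^2$ if $x$ lies to the right of $u$ and $\zeta^{-2}$ if it lies to the left. So the three rays acquire the factors $\zeta^4,1,\zeta^{-4}$ that appear in (8). By (15),

$$I_{\boldsymbol k}=(\sqrt3B)^{3m}\sum_\alpha M_{\boldsymbol k,\alpha}\Pi_\alpha.\tag{16}$$

Only admissible $\alpha$ contribute. Indeed, any other $\alpha$ links two neighbors within a triple, and their factor in (8) vanishes because $\zeta^6=-1$.

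Let $\Delta_j$ be the product of the three distances within the $j$th triple. The contours avoid the triples, so $I_{\boldsymbol k}/\prod_j\Delta_j^{1/3}$ remains analytic when each triple collapses to a point $p_j$. Its value there is $(-1)^m\mathcal J_{\boldsymbol k}(\boldsymbol p)$.

We put $K:=4\pi/(\sqrt3B)$, so that $(\sqrt3B)^3K^2=16\sqrt3\,\pi^2B$. Inverting (16), we find

$$\Pi_\alpha(\boldsymbol x)=K^{2m}\prod_j\Delta_j^{1/3}\,\big[\rho_\alpha(\boldsymbol p)+O(\varepsilon)\big]\tag{17}$$

whenever the $j$th triple lies within $O(\varepsilon)$ of $p_j$. The error is locally uniform in $\boldsymbol p$. In particular, $\rho_\alpha\ge0$.

### D. From microscopic triples to collapsed triples

Equation (11) concerns triples at the lattice scale, while (17) collapses them after the limit $\delta\to0$. We now compare the two, one triple at a time.

Fix an admissible $\alpha$, a small $\varepsilon$, and a point $\boldsymbol p$ in a compact set of increasing $2m$-tuples. The *spread triple* at $p_j$ is $(p_j+\varepsilon,p_j+2\varepsilon,p_j+3\varepsilon)$. Let $T_j$ be the probability of $\alpha$ when the first $j$ triples are spread and the others are microscopic, summed over all junctions in $[p_l,p_l+\varepsilon)$ for each $l>j$. We claim that

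$$\limsup_{\delta\to0}\big|T_j-2^{1/3}K\,T_{j-1}\big|\le C\varepsilon^{2m+1/2}.\tag{18}$$

**Reduction to a hexagon.** Put $r=\sqrt\varepsilon$, and let $D$ be the lattice half-disk of radius $r$ about $p_j$. From each marked point outside the $j$th triple, we explore its line until the line is complete or first reaches $D$. This exploration is the same for $T_j$ and $T_{j-1}$.

If $\alpha$ occurs, then so does one of two events.

- $R_3$: exactly three explorations reach $D$, namely those that $\alpha$ links to the $j$th triple, and the others are completed according to $\alpha$.
- $R_5$: at least five explorations reach $D$.

Three lines that leave a triple enclose two arms of opposite colors. By item 5, each triple other than the $j$th therefore contributes a factor $O(\varepsilon)$. For a microscopic triple, this factor arises as $O(\delta)$ summed over $O(\varepsilon/\delta)$ junctions. Likewise, five lines that reach $D$ enclose at least three alternating arms.

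Arm events in disjoint regions are independent. So the summed probability of $R_3$ is $O(\varepsilon^{2m-1}r)$, and $R_5$ contributes $O(\varepsilon^{2m-1}\cdot r^2\cdot\varepsilon/r)=O(\varepsilon^{2m+1/2})$ to each of $T_j$ and $T_{j-1}$.

On $R_3$, the unexplored component $\Omega'$ that contains $D$ is simply connected and carries independent percolation. Its boundary color changes at the three tips of the explorations and at the $j$th triple. The connectivity $\alpha$ occurs exactly when this hexagon has the rainbow connectivity.

Let $P_{\rm sp}$ be the conditional probability of that event for the spread triple. Let $P_{\rm mi}$ be the sum of the conditional probabilities for the microscopic triples in $[p_j,p_j+\varepsilon)$. To prove (18), it suffices to show that

$$\limsup_{\delta\to0}\ \sup_{\Omega'}\big|P_{\rm sp}-2^{1/3}K\,P_{\rm mi}\big|\le C\varepsilon^2/r^2.\tag{19}$$

**The sum $P_{\rm mi}$ telescopes.** Number the triple $1,2,3$ and the tips $4,5,6$ counterclockwise. By symmetry, we may take the arc $(1,2)$ to be black. The rainbow occurs exactly when a black path joins $(1,2)$ to $(5,6)$ and a white path joins $(2,3)$ to $(4,5)$.

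For a bottom-row hexagon $h$ near $p_j$, let $X_h$ be the event that a black path joins $(5,6)$ to the boundary arc that runs from $h$ to the tip $4$. If $h'$ is the right neighbor of $h$, then $X_{h'}\subset X_h$. By planar duality, $X_h\setminus X_{h'}$ says that a black path joins $h$ to $(5,6)$ and a white path joins $h'$ to $(4,5)$. This is the rainbow event for the microscopic triple between $h$ and $h'$. Hence $P_{\rm mi}$ is a difference of two ordinary crossing probabilities.

**The two limits.** Take a sequence of domains that realizes the left side of (19). They contain a fixed half-disk, so a subsequence converges in the Carathéodory sense, together with the tips. If the arc $(4,5)$ or $(5,6)$ degenerates, then $P_{\rm sp}$ and $P_{\rm mi}$ both tend to zero, by item 1 and monotonicity.

Otherwise, let $g$ map the limit domain onto the half-plane, with $g(z)=-1/(z-p_j)+O(z-p_j)$. Let $x_1<\dots<x_6$ be the images of the spread triple and the tips. By reflection, $g$ is univalent in the disk of radius $r$ about $p_j$. The area theorem then gives

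$$|x_4|,|x_5|,|x_6|\le 2/r,\qquad x_a=-\frac{1+O(\varepsilon/r)}{a\varepsilon}\quad(a=1,2,3).$$

Put $W:=[(x_5-x_4)(x_6-x_5)(x_6-x_4)]^{1/3}\le4/r$. Item 1 and the Schwarz–Christoffel formula give

$$P_{\rm mi}\to\frac WB\int_{-\infty}^{x_1}\prod_{a=4}^6|z-x_a|^{-2/3}\,dz=\frac{W\varepsilon}B\big(1+O(\varepsilon/r)\big).\tag{20}$$

Next, $P_{\rm sp}$ tends to (5). The points $x_1,x_2,x_3$ are far from both integration intervals there, so

$$\Pi_{\rm rb}=\frac{x_6-x_4}{B^2}\,J\Big(\frac{x_5-x_4}{x_6-x_4}\Big)\prod_{a<b\le3}\Big|\frac1{x_a}-\frac1{x_b}\Big|^{1/3}\big(1+O(\varepsilon/r)\big),\tag{21}$$

where

$$J(s):=\int_0^s\!\!\int_s^1\frac{(v-u)^{4/3}\,dv\,du}{[u(1-u)v(1-v)]^{2/3}}.$$

We can evaluate $J$ exactly. We have $J'(s)=[s(1-s)]^{-2/3}L(s)$, with

$$L(s)=\int_0^1\frac{\operatorname{sgn}(v-s)\,|v-s|^{4/3}}{[v(1-v)]^{2/3}}\,dv,\qquad L''(s)=\frac49\int_0^1\frac{\operatorname{sgn}(v-s)\,dv}{|v(1-v)(v-s)|^{2/3}}.$$

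The last integral is the difference of two side lengths of an equilateral triangle, so it vanishes. Thus $L$ is linear, with $L(0)=-L(1)=\Gamma(5/3)\Gamma(1/3)=4\pi/(3\sqrt3)$. Since $J(0)=0$,

$$J(s)=\frac{4\pi}{\sqrt3}\,[s(1-s)]^{1/3}.\tag{22}$$

The product in (21) equals $2^{1/3}\varepsilon\,(1+O(\varepsilon/r))$. Therefore

$$P_{\rm sp}\to2^{1/3}K\,\frac{W\varepsilon}B\big(1+O(\varepsilon/r)\big).\tag{23}$$

To leading order, (20) and (23) depend on the explored domain through the same factor $W$. Since $W\le4/r$, this proves (19), and hence (18).

### E. Completion of the proof

By item 3 and (17), $T_{2m}$ tends to $(2^{1/3}K\varepsilon)^{2m}[\rho_\alpha(\boldsymbol p)+O(\varepsilon)]$. Applying (18) for $j=2m,\dots,1$ gives

$$\limsup_{\delta\to0}\big|T_0-\varepsilon^{2m}\rho_\alpha(\boldsymbol p)\big|\le C\varepsilon^{2m+1/2}.\tag{24}$$

Let $V_\eta$ be the part of the integration region in (10) where $|p_j|\le1/\eta$ and all gaps $p_{j+1}-p_j$ are at least $\eta$. We approximate $V_\eta$ from inside and outside by cubes of side $\varepsilon$, sum (24) over the cubes, and send $\varepsilon\to0$. The marked chords are unique, so (11) yields

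$$\lim_{\delta\to0}\mathbb P(\sigma\text{ occurs, with marked endpoints in }V_\eta)=\int_{V_\eta}\rho_{\alpha(\sigma)}\,d\boldsymbol p.\tag{25}$$

It remains to show that the marked endpoints rarely fall outside $V_\eta$. Every marked chord bounds a cluster that touches three sides or two non-adjacent sides. Such a cluster touches a bounded side, and its diameter is bounded below.

By the one-arm estimate, outside an event of probability $O(s^c)$, no such cluster comes within distance $s$ of a finite vertex or leaves the disk of radius $1/s$. Then all marked endpoints lie in $[-1/s,1/s]$, and the two ends of each marked chord are at least $s$ apart.

If two marked endpoints are now within $\eta\ll s$ of each other, their chords produce three alternating arms from scale $\eta$ to scale $s$. A union bound over $O(1/(s\eta))$ locations shows that this has probability $O(\eta/s^3)$.

We send $\eta\to0$ and then $s\to0$. Monotone convergence in (25) gives (10), and the statement about $\pi(E)$ follows from (6). This proves the theorem. $\square$

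### F. Rectangles, pentagons, and larger polygons

For $m=1$, the rainbow is the only admissible connectivity. Equations (17), (21), and (22) give

$$\rho(p_1,p_2)=\frac{\sqrt3}{4\pi}\,\frac1{(p_2-p_1)^2}.\tag{26}$$

A chord has two possible colorings, so the mean number of chords between opposite sides of a rectangle is $-(\sqrt3/2\pi)\log(1-\lambda)$. This agrees with the known mean number of crossing clusters [14], and it checks the constant $K$.

Next, consider the state with a single black cell. This is the event that one black cluster touches every side. For the rectangle, we choose the outer edges $\{2,3\}$ and $\{4,1\}$. For $\boldsymbol k=(3,2,1,0)$, the coefficient $M_{\boldsymbol k,\alpha}$ equals $\zeta^{-2}$ at $\alpha(\sigma)$ and vanishes at the other three admissible connectivities. Hence Watts' probability (2) is

$$\pi_{hv}=\frac{e^{\pi i/3}}{768\,\pi^4B^2}\int_{A_1\times A_2\times A_3\times A_4}\mathcal J_{(3,2,1,0)}(\boldsymbol p)\,d\boldsymbol p.\tag{27}$$

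In general, let $\alpha_m$ consist of the links $\{6l-4,6l-1\}$ for $1\le l\le m$ and all of the cyclic links $\{3j,3j+1\}$. Then

$$\lim_{\delta\to0}\mathbb P(\text{one black cluster touches all }2m\text{ sides})=\int_{A_1\times\dots\times A_{2m}}\rho_{\alpha_m}(\boldsymbol p)\,d\boldsymbol p.\tag{28}$$

For $2m-1$ sides, the same density applies, with two endpoints on one side. For the pentagon, we integrate $\rho_{\alpha_3}$ over $p_1\in A_1$, $p_2\in A_2$, $p_3\in A_3$, $p_4<p_5$ in $A_4$, and $p_6\in A_5$.

## III. Summary

We have computed the scaling limit of every crossing probability of the form (1) for critical site percolation on the triangular lattice. Rule (6) writes the event as a finite union of colored, labeled dissections of a polygon. Equation (10) gives the probability of each one, with the density (9) built from the contour integrals (7). Equation (28) extends Watts' formula to polygons with more sides.

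The proof has three parts. A state is equivalent to a connectivity with three marked points at each end of finitely many chords (11). The weight of that connectivity has a contour representation that survives the collapse of the triples (17). Finally, the hexagon identity (22) converts collapsed triples into lattice endpoints, with an explicit constant.

We have not tried to minimize the number of integrations. For example, (27) is far longer than (2), and we know that they agree only because they compute the same probability. We have also proved convergence of (10) only for the sum (9), and not term by term.

## Appendix A: Bounds and limits of the ray integrals

Here we prove that $U_S$ is bounded and satisfies (13). Let $f$ be the modulus of the integrand of (12) with respect to the measure $\prod_adt_a/t_a$. We use the standard multiscale power counting for a Coulomb gas.

For $s>0$, join any two of the $3N$ points that are within distance $s$, and call the connected components *groups*. To a group with $v$ points $x$ and $b$ points $u$, assign the energy

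$$\frac{v(v-1)}6-\frac{2vb}3+\frac{2b(b-1)}3+b\,\mathbf 1_{v>0}.$$

This is nonnegative if $v=0$. If $v>0$, it equals $d(d-1)/6$ with $d=v-2b$. So for each $v>0$ it vanishes for exactly one value of $b$, and otherwise it is at least $1/3$. Let $\mathcal E(s)$ be the total energy of all groups. It vanishes for small $s$ and for large $s$.

Two points at distance $l$ first share a group at a scale in $[l/(3N),l]$. The point $u_a$ first shares a group with some $x$ at a scale in $[t_a/(3N),t_a]$. Hence

$$\log f=-\int_0^\infty\mathcal E(s)\,\frac{ds}s+O(1),\tag{A1}$$

where the error is bounded in terms of $N$ alone.

Let $\lambda_a$ be the distance from $\log t_a$ to the finite set $\{\log|x_j-x_l|\}_{j\ne l}$. While $|\log(s/t_a)|<\lambda_a-\log(3N)$, the group of $x_a$ has constant $v$. Its value of $b$ is nondecreasing in $s$, and it increases strictly when $u_a$ joins. So its energy is at least $1/3$ on one side of that scale, and (A1) gives $f\le Ce^{-\lambda_a/3}$. Taking the geometric mean over $a$,

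$$f\le C\prod_{a\in S}e^{-\lambda_a/(3N)}.\tag{A2}$$

Thus (12) converges absolutely, with a bound independent of $\boldsymbol x$.

Now let $\varepsilon=x_{a+1}-x_a\to0$, with the other gaps tending to positive limits. By (A2), we may restrict each $t_b$ to $[1/R,R]\cup[\varepsilon/R,\varepsilon R]$, at a cost that vanishes uniformly as $R\to\infty$. By (A1), the contribution is $O(\varepsilon^{1/3})$ unless exactly one variable has scale $\varepsilon$ and that variable is $t_a$ or $t_{a+1}$.

In that case, the three colliding points are neutral, and their interactions with all points over other real positions cancel. If the small variable is $t_a$, its integral tends, as $R\to\infty$, to

$$\int_0^\infty t^{-2/3}(1-it)^{-2/3}\,dt=\zeta B.$$

If it is $t_{a+1}$, we obtain the complex conjugate $\zeta^{-1}B$. This proves (13) unless both $a$ and $a+1$ lie in $S$.

Suppose that both do. If $t_a$ is small and $t=t_{a+1}$ is not, the factors between $u_{a+1}$ and the three colliding points tend to $(it)^{4/3}(it)^{-2/3}t^{-2/3}=\zeta^2$. The opposite case gives $\zeta^{-2}$. The remaining integral is the same in both cases, and it converges by (A2). The limit is therefore proportional to $\zeta^3+\zeta^{-3}=0$, which completes the proof of (13).

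## Appendix B: Rough domains

Here we extend items 2 and 3 to lattice domains $\Omega_\delta$ that converge in the Carathéodory sense, with distinct limiting marked points. This covers the half-plane and the explored domains of section II D.

Let the conformal maps $f_\delta:\mathbb D\to\Omega_\delta$ converge to $f$. Put $\Omega^\eta=f((1-\eta)\mathbb D)$, with the marked points projected radially. This is a smooth Jordan domain that is conformally equivalent to the marked limit, and it lies in $\Omega_\delta$ for small $\delta$.

Consider two marked arcs with disjoint closures. For each arc, take the box $1-2\eta<|z|<1$, with $\arg z$ within $\eta$ of the limiting preimage of that arc. Let $Q$ be the quadrilateral obtained by removing the $f_\delta$-images of the two boxes from $\Omega_\delta$.

A crossing between the arcs in $\Omega_\delta$ implies a crossing of $Q$ between the boxes, and so does the corresponding crossing in $\Omega^\eta$. By item 1, the three crossing probabilities have limits that differ by $o(1)$ as $\eta\to0$. Hence the crossing events in $\Omega_\delta$ and $\Omega^\eta$ differ by an event whose probability vanishes as $\delta\to0$ and then $\eta\to0$. Arcs whose closures meet are joined with probability tending to one in both domains.

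Events (1) and connectivities are both determined by finitely many such crossings. Their limiting probabilities in $\Omega_\delta$ therefore equal those in $\Omega^\eta$, which do not depend on $\eta$.
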